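\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\J}{\mathcal J}
\newcommand{\Lang}{\mathcal L}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Dimensions of varieties of matrices commuting with their Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $p$ be a prime, and let $k$ be an algebraic closure of $\F_p$. For a matrix $M$ over $k$ we write $\sigma M$ for the matrix whose entries are the $p$-th powers of those of $M$. The set
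\[
X:=\{M\in\gl_n(k): M\cdot\sigma M=\sigma M\cdot M\}
\]
is a closed subvariety of $\gl_n$ defined over $\F_p$. In \cite{GS} Gundlach and Seguin raise the following problem.

\begin{problem}[Gundlach-Seguin]\label{problem}
For fixed $n$ and $p$, find the asymptotic size of $X(\F_q)$ as $q$ runs through the powers of $p$.
\end{problem}

By the Lang-Weil estimate \cite{LW}, this amounts to finding the dimension of $X$ and its irreducible components of that dimension.

Gundlach and Seguin solve the problem for $n=2$. For general $n$ they count the elements of $X(\F_q)$ whose eigenspaces are defined over $\F_p$, and also those that are diagonalizable over $k$. The number of the latter has order of magnitude $q^{\lfloor n^2/3\rfloor+1}$. For arbitrary matrices they reduce the computation of the exponent to that of the dimensions of the intersections of conjugacy classes with centralizers, and they leave this case open. One cannot take it for granted that the non-diagonalizable matrices are negligible. Indeed, it is also shown in \cite{GS} that for large $n$ they account for almost all matrices that commute with their entire Frobenius orbit.

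In this paper we solve Problem \ref{problem} for all $n$ and $p$. We prove (see Theorem \ref{thm.main} and Corollary \ref{cor.count}) that $\dim X=\lfloor n^2/3\rfloor+1$ and that
\[
|X(\F_q)|=C\,q^{\lfloor n^2/3\rfloor+1}+O_{n,p}\bigl(q^{\lfloor n^2/3\rfloor+1/2}\bigr),
\qquad
C=\begin{cases}p^2+p+1&\text{if }n=2,\\ 2&\text{if }n=4,\\ 1&\text{otherwise.}\end{cases}
\]
For $n\ge3$ the non-diagonalizable matrices contribute only to the error term.

The first step, in section \ref{sec.lang}, is a variant of the reduction in \cite{GS}. As in the theory of Deligne-Lusztig varieties \cite{DL}, the Lang map allows us to replace the pair $(M,\sigma M)$ by a pair $(M,N)$ in which $M$ is fixed and $N$ varies in the centralizer of $M$. We do not compute the dimensions of the resulting intersections one by one. Instead we view $N$ as an endomorphism of a $k[t]$-module and bound the dimension in two ways, using the degrees of Hall polynomials (section \ref{sec.end}). One bound comes from the rank of a linear polynomial in $N$, and the other from the rank of a quadratic polynomial. Neither is enough by itself, but together they give the exact answer (sections \ref{sec.part} and \ref{sec.gl}).

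The variety $X=X(\g)$ can be defined in the same way when $\g$ is $\mathfrak{sp}_n$ or $\mathfrak{so}_n$. For odd $p$ and all sufficiently large $n$ we prove (see Theorem \ref{thm.classical}) that
\[
\dim X(\g)=\lfloor \tfrac13\dim\g\rfloor,
\]
except that the dimension is smaller by one when $\g=\mathfrak{so}_n$ and $n\equiv3,4 \pmod 6$. Here the semisimple elements do not always give the main term. For $\mathfrak{sp}_n$ with $n$ large and $n\equiv 2\pmod 6$, they form a subset of smaller dimension.

\section{Reduction to centralizers}\label{sec.lang}

\subsection{Notation}
Put $V:=k^n$. In this section $G$ is $GL_n$, or else $p$ is odd and $G$ is the group $Sp_n$ or $SO_n$ of a non-degenerate form on $V$ defined over $\F_p$. We write $\g\subset\gl_n$ for the Lie algebra of $G$. All sets whose dimensions we consider are constructible, and $\dim\emptyset=-\infty$. For $x\in\mathbb R$ we put $x_+:=\max\{x,0\}$.

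By Lang's theorem \cite{La} the map
\[
\Lang:G\to G,\qquad \Lang(g):=g^{-1}\sigma(g)
\]
is a finite \'etale surjection, and is a torsor for the left action of $G(\F_p)$. In particular $\dim\Lang^{-1}\Omega=\dim\Omega$ for every constructible $\Omega\subset G$.

\subsection{Jordan classes}
We say that two elements of $\g$ have the same \emph{type} if there is a bijection between their sets of eigenvalues that preserves the lists of sizes of Jordan blocks. For $\mathfrak{sp}_n$ and $\mathfrak{so}_n$ we require the bijection to commute with $\alpha\mapsto-\alpha$. A \emph{Jordan class} $\J$ is the set of all elements of a given type. There are finitely many Jordan classes, and each is constructible and stable under $G$ and $\sigma$.

For $\gl_n$ let $e=e(\J)$ be the number of distinct eigenvalues of an element of $\J$. In the other two cases let $e$ be the number of pairs $\pm\alpha$ of non-zero eigenvalues. The characteristic polynomials of the elements of $\J$ form a set of dimension at most $e$. The elements with a given characteristic polynomial form finitely many $G$-orbits. (For $\mathfrak{sp}_n$ and $\mathfrak{so}_n$, recall from \cite[1.4]{Ja} that elements conjugate under $GL_n$ are conjugate under the isometry group.)

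Let $N\in\J$, and let $P_\alpha\in k[N]$ be the projections onto its generalized eigenspaces. We say that $N+\sum_\alpha s_\alpha P_\alpha$ is obtained from $N$ by \emph{moving the eigenvalues} if the scalars $\alpha+s_\alpha$ are distinct and, for $\mathfrak{sp}_n$ and $\mathfrak{so}_n$, we have $s_{-\alpha}=-s_\alpha$. The new element lies in $\J\cap k[N]$. The allowable tuples $s=(s_\alpha)$ form a non-empty open subset of $k^e$.

\subsection{Removing the Frobenius}
For $\Gamma\subset\J\times\J$ and $M\in\J$ we put
\[
\Gamma_M:=\{N\in\J:(M,N)\in\Gamma\},\qquad X_\Gamma:=\{M\in\J:(M,\sigma M)\in\Gamma\}.
\]

\begin{proposition}\label{prop.lang}
Let $\Gamma$ be constructible and stable under simultaneous conjugation by $G$, and assume that every $\Gamma_M$ is stable under moving the eigenvalues. Then
\[
\dim X_\Gamma\le\max_{M\in\J}\dim\Gamma_M .
\]
\end{proposition}

\begin{proof}
Let $M\in\J$, and let $O$ be its $G$-orbit, so that $\sigma O$ is the orbit of $\sigma M$. Put
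\[
\Omega:=\{x\in G:x(\sigma M)x^{-1}\in\Gamma_M\}.
\]
Then $gMg^{-1}\in X_\Gamma$ if and only if $\Lang(g)\in\Omega$. The stabilizers of $M$ and $\sigma M$ have the same dimension, and therefore
\begin{equation}\label{eq.lang}
\dim X_\Gamma\cap O=\dim\Gamma_M\cap\sigma O .
\end{equation}

As $N$ runs through $\sigma O$, each $P_\alpha$ is given by a fixed polynomial in $N$. Thus $(N,s)\mapsto N+\sum s_\alpha P_\alpha$ is a morphism, and it takes values in $\Gamma_M$ when $N\in\Gamma_M\cap\sigma O$ and $s$ is allowable. Its fibers are finite, since $(N,s)$ can be recovered from its image once the new eigenvalues have been matched with the old ones. Hence the right side of \eqref{eq.lang} is at most $\dim\Gamma_M-e$.

It follows that the fibers of the characteristic polynomial map on $X_\Gamma$ have dimension at most $\max_M\dim\Gamma_M-e$. The image of this map has dimension at most $e$.
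\end{proof}

\section{Dimensions of some sets of endomorphisms}\label{sec.end}

\subsection{Columns}\label{sub.col}
By a \emph{module} we mean a $k[t]$-module of finite dimension over $k$. For a module $K$ we put $z(K):=\dim\End_{k[t]}(K)$. The \emph{columns} of $K$ are the numbers
\[
\dim\frac{\ker(t-\alpha)^j}{\ker(t-\alpha)^{j-1}}
=\dim\frac{(t-\alpha)^{j-1}K}{(t-\alpha)^{j}K}
\qquad(\alpha\in k,\ j\ge1).
\]
For fixed $\alpha$ they are non-increasing in $j$. Their sum is $\dim K$, and the sum of their squares is $z(K)$. The two expressions above show that each column of a submodule or quotient of $K$ is at most the corresponding column of $K$. In particular the submodules and quotients of $K$ fall into finitely many isomorphism classes.

For the rest of this section we fix $M\in\gl_n$ and let $t$ act on $V$ by $M$. Then
\[
E=E_M:=\End_{k[t]}(V)
\]
is the centralizer of $M$ in $\gl_n$. We arrange the columns of $V$ into a partition $d=(d_1\ge d_2\ge\cdots)$ of $n$, which depends only on the type of $M$. We put
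\[
a:=d_1,\qquad b:=d_2,\qquad r:=n-a,\qquad c:=n-a-b,\qquad z:=\sum_i d_i^2=\dim E,
\]
and for $j\ge0$ we define
\begin{equation}\label{eq.f}
f(j):=\min_{w\ge0}\Bigl(2wj+\sum_i(d_i-w)_+^2\Bigr),
\end{equation}
the minimum being taken over real $w$.

\begin{lemma}\label{lem.f}
Let $K$ be a submodule or quotient of $V$ with $\dim K\ge n-j$. Then $z(V)-z(K)\le f(j)$.
\end{lemma}

\begin{proof}
The columns of $K$ are $d_i-\nu_i$, with $\nu_i\ge0$ and $\sum\nu_i\le j$. For $w\ge0$ we have
\[
d_i^2-(d_i-\nu_i)^2=2w\nu_i+\nu_i\bigl(2(d_i-w)-\nu_i\bigr)\le2w\nu_i+(d_i-w)_+^2 .
\]
Now sum over $i$.
\end{proof}

\subsection{Varieties of submodules}
We will use the following form of Hall's theorem.

\begin{lemma}[Hall]\label{lem.hall}
For modules $W,K,Q$, the set of submodules $K'\subset W$ with $K'\simeq K$ and $W/K'\simeq Q$ has dimension at most $\frac12\bigl(z(W)-z(K)-z(Q)\bigr)$.
\end{lemma}

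\begin{proof}
Treating the generalized eigenspaces separately, we may assume that $t$ is nilpotent, with Jordan types $\lambda,\mu,\nu$ on $W,K,Q$, and that $|\lambda|=|\mu|+|\nu|$. By \cite[II.4]{Mac} the number of $\F_q$-points of our set is a polynomial in $q$ of degree at most $\mathbf n(\lambda)-\mathbf n(\mu)-\mathbf n(\nu)$, where $\mathbf n(\lambda)=\sum(i-1)\lambda_i$. It remains to note that $z(W)=2\mathbf n(\lambda)+|\lambda|$, and likewise for $K$ and $Q$.
\end{proof}

\subsection{Endomorphisms of small rank or with square zero}

\begin{lemma}\label{lem.rank}
The following statements hold.
\begin{enumerate}
\item The set of $N\in E$ with $\ker N\simeq K$ and $V/\im N\simeq Q$ has dimension at most
\[
\tfrac12\bigl(z(V)-z(K)\bigr)+\tfrac12\bigl(z(V)-z(Q)\bigr).
\]
\item The set of $N\in E$ with $\rk N\le j$ has dimension at most $f(j)$.
\item The set of $N\in E$ with $N^2=0$ has dimension at most $\lfloor z/2\rfloor$.
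\end{enumerate}
\end{lemma}

\begin{proof}
We may fix the isomorphism class $I$ of $\im N$. To give $N$ is to give its kernel, its image, and an isomorphism $V/\ker N\to\im N$. By Lemma \ref{lem.hall} these data vary in dimension at most
\[
\tfrac12\bigl(z(V)-z(K)-z(I)\bigr)+\tfrac12\bigl(z(V)-z(I)-z(Q)\bigr)+z(I).
\]
This proves (1), and (2) follows by Lemma \ref{lem.f}.

When $N^2=0$, the image is a submodule of the kernel. Applying Lemma \ref{lem.hall} first to $\ker N\subset V$ and then to $\im N\subset\ker N$, we get the bound
\[
\tfrac12\bigl(z(V)-z(K)-z(I)\bigr)+\tfrac12\bigl(z(K)-z(I)\bigr)+z(I)=\tfrac12z(V).
\qedhere
\]
\end{proof}

\subsection{Two bounds}\label{sub.two}

\begin{lemma}\label{lem.cone}
Let $Y$ be the subset of a finite dimensional vector space defined by polynomials $\varphi_i$ of degree at most $m_i$, where $m_i\ge1$. Let $Y_\infty$ be defined by the homogeneous parts of degree $m_i$ of the $\varphi_i$. Then $\dim Y\le\dim Y_\infty$.
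\end{lemma}

\begin{proof}
Since $0\in Y_\infty$, we may assume that $\dim Y\ge1$. The projective closure of $Y$ then meets the hyperplane at infinity in a set of dimension $\dim Y-1$, and this set is contained in the projectivization of $Y_\infty$.
\end{proof}

Let $N$ have the same type as $M$. We may take $d_1$ to be the first column of an eigenvalue $\alpha$ of $N$. We may then take $d_2$ to be either the second column of $\alpha$, in which case we put $\beta:=\alpha$, or the first column of another eigenvalue $\beta$. In both cases
\begin{equation}\label{eq.ranks}
\rk(N-\alpha)=r,\qquad \rk\,(N-\alpha)(N-\beta)=c .
\end{equation}

\begin{proposition}\label{prop.two}
Let $\J$ be the Jordan class of $M$ in $\gl_n$. Then $\dim E\cap\J$ is at most
\[
D(d):=\min\{\,z,\ 1+f(r),\ 2+\lfloor z/2\rfloor+f(c)\,\}.
\]
\end{proposition}

\begin{proof}
The bound $z=\dim E$ is trivial. The bound $1+f(r)$ follows from \eqref{eq.ranks} and Lemma \ref{lem.rank}(2), the term $1$ accounting for $\alpha$.

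Now fix $\alpha,\beta$ and consider the map $N\mapsto(N-\alpha)(N-\beta)$ from $E$ to $E$. By Lemmas \ref{lem.cone} and \ref{lem.rank}(3) its fibers have dimension at most $\lfloor z/2\rfloor$. So the inverse image of the set of elements of rank at most $c$ has dimension at most $\lfloor z/2\rfloor+f(c)$. Letting $\alpha,\beta$ vary and using \eqref{eq.ranks}, we get the last bound.
\end{proof}

\subsection{Unbalanced partitions}
We say that $d$ is \emph{unbalanced} if $2a-n\ge b$, and \emph{balanced} otherwise. If $d$ is unbalanced, then $a>n/2$, so $M$ has a unique eigenvalue $\alpha_M$ whose eigenspace has dimension $a$. In this case we need a sharper form of Lemma \ref{lem.f}.

\begin{lemma}\label{lem.unb}
Assume that $d$ is unbalanced and that $\alpha_M=0$. Let $K$ be a submodule or quotient of $V$ of dimension $n-r$, and put $s:=\dim tV-\dim tK\ge0$. Then
\[
z(V)-z(K)\le r(2n-3r)-s(s+1).
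\]
\end{lemma}

\begin{proof}
Let $\mu_i\le d_i$ be the columns of $K$. Since $d_1$ and $\mu_1$ are the dimensions of the kernels of $t$ on $V$ and $K$, we have $\sum_{i\ge2}(d_i-\mu_i)=s$. Hence $\mu_1=m+s$, where $m:=n-2r=2a-n\ge b$. For $i\ge2$ we have $d_i^2-\mu_i^2\le(d_i-\mu_i)(2b-1)$. Therefore
\[
z(V)-z(K)\le a^2-(m+s)^2+s(2b-1)\le a^2-m^2-s(s+1),
\]
and $a^2-m^2=r(2n-3r)$.
\end{proof}

\begin{corollary}\label{cor.unb}
Under the same assumptions, the set of $N\in E$ of rank $r$ has dimension at most $r(2n-3r)$. The subset on which $NM\ne0$ has dimension at most $r(2n-3r)-1$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem.unb} to the two terms in Lemma \ref{lem.rank}(1). If $s=0$ for $K=\ker N$, then $tV=tK\subset K$, which means that $NM=0$. Thus $s(s+1)\ge2$ when $NM\neq0$.
\end{proof}

\section{An inequality for balanced partitions}\label{sec.part}
In this section $d$ is a balanced partition of $n$. We keep the notation of \ref{sub.col} and put
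\[
A:=f(r),\qquad B:=z/2+f(c).
\]

\subsection{Estimates for $A$ and $B$}
The sum $\sum_i(d_i-w)_+$ equals $n>r$ at $w=0$ and equals $a-b<r$ at $w=b$. So we may choose $w$ with $0<w<b$ such that
\begin{equation}\label{eq.w}
\sum_i(d_i-w)_+=r,\qquad\text{or equivalently}\qquad\sum_i\min\{d_i,w\}=a .
\end{equation}
Using this $w$ in \eqref{eq.f}, we get
\begin{equation}\label{eq.A}
A\le\sum_i(d_i-w)_+(d_i+w).
\end{equation}

\begin{lemma}\label{lem.case1}
Assume that $d_3\le w$, and put $u:=2b-a$, $v:=a-b$. Then $u>-c$, $v\ge0$, $n=2u+3v+c$, and
\begin{align}
2n^2-6A&\ge6c^2-(u-c)^2,\label{eq.1A}\\
2n^2-6B&\ge2(u-c)^2+6v(u-2c)+3v^2.\label{eq.1B}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq.w} we have $2w+c=a$, so $w<b$ gives $u>-c$. By \eqref{eq.A}
\[
A\le a^2+b^2-\tfrac12(a-c)^2 .
\]
Next use $a-c/2$ in place of $w$ in the definition of $f(c)$. Since $a-c/2\ge w\ge d_3$, we get
\begin{equation}\label{eq.fc}
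f(c)\le(2a-c)c+2(c/2)^2=2ac-c^2/2 .
\end{equation}
As $z\le a^2+b^2+c^2$, it follows that $B\le\frac12(a^2+b^2)+2ac$. Substituting $a=u+2v$ and $b=u+v$ in these bounds for $A$ and $B$ gives \eqref{eq.1A} and \eqref{eq.1B}.
\end{proof}

\begin{lemma}\label{lem.case2}
Assume that $d_3>w$, and put $S:=\sum_{i\ge2}(d_i-w)_+(a-d_i)$. Then $3w\le a$ and
\begin{align}
n^2-3A&\ge(n-2a)^2+r(a-3w)+3S,\label{eq.2A}\\
S&\ge(a-b)(r-a+w).\label{eq.2S}
\end{align}
\end{lemma}

\begin{proof}
The second equality in \eqref{eq.w} gives $3w\le a$. The first gives $\sum_{i\ge2}(d_i-w)_+=r-a+w$, and hence \eqref{eq.2S}. It also shows that the right side of \eqref{eq.A} equals $r(a+w)-S$. Finally
\[
3r(a+w)=4ar-r(a-3w)=n^2-(n-2a)^2-r(a-3w).\qedhere
\]
\end{proof}

\subsection{Key proposition}
The second part of the next proposition will be used only in section \ref{sec.classical}.

\begin{proposition}\label{prop.key}
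The following statements hold.
\begin{enumerate}
\item If $d$ is balanced and is neither $(1,1)$ nor $(2,2)$, then $D(d)<\lfloor n^2/3\rfloor+1$.
\item There is an absolute constant $\gamma<1/3$ such that $\min\{A,B\}\le\gamma n^2$ for all balanced $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with (1). Suppose that $D(d)\ge\lfloor n^2/3\rfloor+1$. Since $n^2\equiv0,1\pmod3$, we have $D(d)\ge(n^2+2)/3$, and therefore
\[
n^2-3A\le1,\qquad 2n^2-6B\le8 .
\]

First assume that $d_3\le w$. If $c=0$, then $u\ge1$, and \eqref{eq.1B} gives $2u^2+6uv+3v^2\le8$. Thus $v=0$ and $u\le2$, so that $d$ is $(1,1)$ or $(2,2)$.

If $c\ge1$, then \eqref{eq.1A} gives $(u-c)^2\ge6c^2-2\ge4c^2$. Since $u-c>-2c$, this forces $u\ge3c$. All three terms on the right side of \eqref{eq.1B} are now non-negative, and the first is at least $8c^2$. Hence $c=1$, $u=3$, $v=0$, which means that $d=(3,3,1)$. But then $z=19$, and $f(1)\le11/2$ by \eqref{eq.fc}. So $D(d)\le2+9+11/2$, which is less than $\lfloor49/3\rfloor+1=17$.

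Next assume that $d_3>w$. By \eqref{eq.2A} we have $|n-2a|\le1$, so that $b+d_3\le a+1$. If $a=1$, then $d=(1,1,1)$ and $D(d)\le z=3<4$. If $a\ge2$, then $d_3<a$, so $S>0$, and \eqref{eq.2A} forces $n=2a$. Now $r=a$ and $b<a$, so $S\ge w$ by \eqref{eq.2S}. The right side of \eqref{eq.2A} is then at least $(a-3w)+3w=a\ge2$, a contradiction. This proves (1).

If (2) were false, there would be a sequence of balanced partitions along which both $A/n^2$ and $B/n^2$ are at least $1/3-o(1)$. We may assume that the same one of our two lemmas applies to all terms of the sequence.

In the case of Lemma \ref{lem.case1} we may also assume that $(u,v,c)/n$ has a limit $(\bar u,\bar v,\bar c)$. Then $(\bar u-\bar c)^2\ge6\bar c^2$ and $\bar u-\bar c\ge-2\bar c$, whence $\bar u\ge3\bar c$. By \eqref{eq.1B}
\[
2(\bar u-\bar c)^2+6\bar v(\bar u-2\bar c)+3\bar v^2\le0,
\]
so that $\bar u=\bar v=\bar c=0$. This contradicts $2\bar u+3\bar v+\bar c=1$.

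In the case of Lemma \ref{lem.case2}, the inequality \eqref{eq.2A} shows that $a/n\to1/2$, $w/n\to1/6$ and $S/n^2\to0$. But $b\le r-d_3\le r-w$, so both factors on the right side of \eqref{eq.2S} are at least $(1/6-o(1))n$. This is again a contradiction.
\end{proof}

\section{The variety $X$ for $\gl_n$}\label{sec.gl}
We first describe the components of largest dimension. Their diagonalizable parts already occur in \cite{GS}; we give proofs in order to keep the paper self-contained.

\subsection{The variety $Y_r$}
Put
\[
Y_r:=\{M\in\gl_n:\rk M=r,\ M\cdot\sigma M=\sigma M\cdot M=0\}\subset X .
\]
Let $r_0$ be the integer nearest to $n/3$. Since $3r(2n-3r)=n^2-(n-3r)^2$, we have
\begin{equation}\label{eq.r0}
r(2n-3r)\le\lfloor n^2/3\rfloor,\qquad\text{with equality exactly when }r=r_0 .
\end{equation}

\begin{lemma}\label{lem.Y}
Let $n\ge3$ and $r=r_0$. Then $Y_r$ is irreducible of dimension $\lfloor n^2/3\rfloor$, and its general element is diagonalizable.
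\end{lemma}

\begin{proof}
Note that $2r<n$. Let $\mathcal Y$ be the variety of pairs $(U,K)$ of subspaces of $V$ such that
\[
\dim U=r,\qquad\dim K=n-r,\qquad\sigma U\subset K,\qquad U\subset\sigma K .
\]
The map $M\mapsto(\im M,\ker M)$ makes $Y_r$ a locally trivial bundle over $\mathcal Y$ with fiber $GL_r$. Locally $\mathcal Y$ is defined by $2r^2$ equations in a product of two Grassmannians. So all its components have dimension at least $\delta:=r(2n-4r)$.

We use the homeomorphism $K\mapsto K':=\sigma K$ to rewrite the two inclusions as $U+\sigma^2U\subset K'$. Let $\mathcal G_i$ be the set of $U$ with $\dim U\cap\sigma^2U=i$. The argument that gave \eqref{eq.lang}, applied to $\sigma^2$ and the Grassmannian, shows that $\mathcal G_i$ has the same dimension as the set of $r$-planes meeting a fixed $r$-plane in dimension $i$. That is,
\[
\dim\mathcal G_i=r(n-r)-i(n-2r+i).
\]
The part of $\mathcal Y$ over $\mathcal G_i$ is empty if $n-3r+i<0$. Otherwise it is homeomorphic to a Grassmann bundle over $\mathcal G_i$ of relative dimension $r(n-3r+i)$, so its dimension is $\delta-i(n-3r+i)$. Thus $\mathcal Y$ has pure dimension $\delta$.

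If $n\ge3r$, then only $i=0$ gives dimension $\delta$. Since $\mathcal G_0$ is open in the Grassmannian, $\mathcal Y$ is irreducible.

Otherwise $n=3r-1$ with $r\ge2$, and only $i=1$ gives dimension $\delta$. Now $U\cap\sigma^2U\ne0$ if and only if $U\supset L+\sigma^2L$ for some line $L$. The finitely many lines with $\sigma^2L=L$ give a set of $U$ of dimension $(r-1)(n-r)$, which is less than $\dim\mathcal G_1=r(n-r)-r$. The pairs $(L,U)$ with $\sigma^2L\ne L$ form an irreducible variety, on which the condition $U\in\mathcal G_1$ is open. So $\mathcal G_1$ has just one component of maximal dimension, and again $\mathcal Y$ is irreducible. In both cases $Y_r$ is irreducible of dimension $\delta+r^2=r(2n-3r)$.

By Lang's theorem $V$ has a basis $(e_i)_{i\in\mathbb Z/n}$ with $\sigma e_i=e_{i+1}$. Let $U$ be spanned by $e_2,e_4,\dots,e_{2r}$, and let $K$ be spanned by the other basis vectors. Then $(U,K)\in\mathcal Y$, so the open condition $U\cap K=0$ holds at the general point of $\mathcal Y$. Over such a point $M$ is zero on $K$ and is an arbitrary automorphism of $U$. Hence the general $M$ is diagonalizable.
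\end{proof}

\subsection{A second component for $n=4$}

\begin{lemma}\label{lem.four}
Let $\mathcal P$ be the set of idempotents $P\in\gl_4$ of rank $2$ such that $P$ commutes with $\sigma P$ and $\rk(P\cdot\sigma P)=1$. Then $\mathcal P$ is irreducible of dimension $4$.
\end{lemma}

\begin{proof}
Let $P_0:=\operatorname{diag}(1,1,0,0)$, with stabilizer $H=GL_2\times GL_2$. The idempotents $P'$ of rank $2$ that commute with $P_0$ and satisfy $\rk P_0P'=1$ form a single $H$-orbit, of dimension $4$. The set $\Omega$ of $x\in GL_4$ for which $xP_0x^{-1}$ lies in this orbit is thus a double coset of $H$. In particular it is smooth and irreducible. We have $\mathcal P=\{gP_0g^{-1}:g\in\Lang^{-1}\Omega\}$. So $\dim\mathcal P=4$, and it is enough to show that the smooth variety $\Lang^{-1}\Omega$ is connected.

The group $GL_4(\F_p)$ permutes the components of $\Lang^{-1}\Omega$ transitively, and each of them maps onto $\Omega$. Let $\Omega'$ be a component, and let $\Delta\subset GL_4(\F_p)$ be its stabilizer. Since $H$ is connected, $\Omega'H=\Omega'$. Let $x\in\Omega$, and choose $g\in\Omega'$ with $\Lang(g)=x$. If $h\in H$ satisfies $h^{-1}x\sigma(h)=x$, then $gh\in\Omega'$ and $\Lang(gh)=\Lang(g)$, so that $ghg^{-1}\in\Delta$.

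The permutation matrices of $(1234)$ and $(123)$ lie in $\Omega$. Taking these for $x$, and taking $h$ diagonal, we see that $\Delta$ contains a Singer cycle (an element of order $p^4-1$) and an element of order $p^3-1$. By Kantor's theorem \cite{Ka}, a subgroup of $GL_4(\F_p)$ containing a Singer cycle has a normal subgroup $GL_{4/m}(\F_{p^m})$, embedded in the natural way, for some $m$ dividing $4$. If $m>1$, then every prime factor of the order of its normalizer divides $2p(p^4-1)$. But $p^2+p+1$ is odd, greater than $3$, and not divisible by $9$. So it has a prime factor $\ell>3$, and $p$ has order $3$ modulo $\ell$. This prime divides $|\Delta|$ and does not divide $2p(p^4-1)$. Hence $m=1$ and $\Delta=GL_4(\F_p)$.
\end{proof}

\subsection{Main result}
For $n\ge3$ let $X_1$ be the closure of $\{\alpha+M:\alpha\in k,\ M\in Y_{r_0}\}$. For $n=4$ let $X_2$ be the closure of $\{\alpha+\beta P:\alpha\in k,\ \beta\in k^\times,\ P\in\mathcal P\}$. Both are contained in $X$.

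\begin{theorem}\label{thm.main}
Let $n\ge3$. Then $\dim X=\lfloor n^2/3\rfloor+1$. For $n\ne4$ the only irreducible component of this dimension is $X_1$. For $n=4$ there are exactly two, namely $X_1$ and $X_2$. The non-diagonalizable elements of $X$ form a set of dimension at most $\lfloor n^2/3\rfloor$.
\end{theorem}

\begin{proof}
The parametrizations defining $X_1$ and $X_2$ have finite fibers. So by Lemmas \ref{lem.Y} and \ref{lem.four} these varieties are irreducible of dimension $\lfloor n^2/3\rfloor+1$, and their general elements are diagonalizable. For $n=4$ they are distinct, since every element of $X_1$ has an eigenspace of dimension at least $3$. It remains to show that, for every Jordan class $\J$, the part of $X\cap\J$ outside these varieties has dimension at most $\lfloor n^2/3\rfloor$. Let $d$ be the partition attached to $\J$, and let $\Gamma\subset\J\times\J$ be the set of commuting pairs. Then $X_\Gamma=X\cap\J$ and $\Gamma_M=E_M\cap\J$.

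First suppose that $d$ is unbalanced. For $N\in\Gamma_M$ the element $N-\alpha_N\in E_M$ has rank $r$. By Corollary \ref{cor.unb}, applied to $M-\alpha_M$, we have $\dim\Gamma_M\le1+r(2n-3r)$. If $r\ne r_0$, we conclude by \eqref{eq.r0} and Proposition \ref{prop.lang}. If $r=r_0$, put
\[
\Gamma':=\{(M,N)\in\Gamma:(N-\alpha_N)(M-\alpha_M)\ne0\}.
\]
Moving the eigenvalues of $N$ does not change $\ker(N-\alpha_N)$, so Proposition \ref{prop.lang} applies to $\Gamma'$. By the second part of Corollary \ref{cor.unb} we get $\dim X_{\Gamma'}\le\lfloor n^2/3\rfloor$. Since $\alpha_{\sigma M}=\sigma(\alpha_M)$, every $M\in X_\Gamma\setminus X_{\Gamma'}$ satisfies $M-\alpha_M\in Y_{r_0}$, and so lies in $X_1$.

Next suppose that $d$ is balanced and $d\ne(2,2)$. Then $\dim X\cap\J\le\lfloor n^2/3\rfloor$ by Propositions \ref{prop.lang}, \ref{prop.two} and \ref{prop.key}(1).

Finally suppose that $d=(2,2)$, so that $n=4$ and $\lfloor n^2/3\rfloor=5$. There are two such Jordan classes. In the first, every $N$ satisfies $(N-\alpha)^2=0$ for some $\alpha$. Then $\dim\Gamma_M\le1+4$ by Lemma \ref{lem.rank}(3), and we use Proposition \ref{prop.lang} once more. The second consists of the matrices $\alpha+\beta P$ with $\beta\ne0$ and $P$ an idempotent of rank $2$. If such a matrix lies in $X$ and $P\notin\mathcal P$, then $\sigma P$ is $P$ or $1-P$. There are only finitely many such $P$, and they contribute a set of dimension $2$.
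\end{proof}

\begin{corollary}\label{cor.count}
For all $n\ge1$ and all powers $q$ of $p$ we have
\[
|X(\F_q)|=C\,q^{\lfloor n^2/3\rfloor+1}+O_{n,p}\bigl(q^{\lfloor n^2/3\rfloor+1/2}\bigr),
\]
where $C=p^2+p+1$ for $n=2$, $C=2$ for $n=4$, and $C=1$ otherwise.
\end{corollary}

\begin{proof}
The varieties $X_1$ and $X_2$ are stable under $\sigma$, hence defined over $\F_p$. So for $n\ge3$ the corollary follows from the theorem and \cite{LW}. The case $n=1$ is trivial. For $n=2$, a case treated in \cite{GS}, a non-scalar $M$ lies in $X$ if and only if its centralizer $k+kM$ is stable under $\sigma$. Thus $X$ is the union of the $p^2+p+1$ two-dimensional subspaces of $\gl_2$ that contain $1$ and are defined over $\F_p$.
\end{proof}

\section{Symplectic and orthogonal Lie algebras}\label{sec.classical}

\subsection{Notation}
Now $p$ is odd, and $G$ is the group $Sp_n$ or $SO_n$ of a non-degenerate form $(\,\cdot\,,\cdot\,)$ on $V$ defined over $\F_p$. We put $\epsilon:=1$ in the first case and $\epsilon:=-1$ in the second, and we put $X(\g):=X\cap\g$.

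Let $M\in\g$, and keep the notation of \ref{sub.col}. The algebra $E$ is stable under the adjoint map $N\mapsto N^*$. We put $E^\pm:=\{N\in E:N^*=\pm N\}$, so that $E^-$ is the centralizer of $M$ in $\g$. For a module $I$ we write $\omega(I)$ for the number of Jordan blocks of $t$ on $I$ that have eigenvalue $0$ and odd size. A bilinear form $\phi$ on $I$ is \emph{invariant} if $\phi(tx,y)=-\phi(x,ty)$, and has \emph{sign} $\eta=\pm1$ if $\phi(y,x)=\eta\phi(x,y)$.

\subsection{Analogs of the two bounds}

\begin{lemma}\label{lem.forms}
Let $I$ be a module that admits a non-degenerate invariant form. Then the space of invariant forms of sign $\eta$ on $I$ has dimension $\frac12\bigl(z(I)+\eta\,\omega(I)\bigr)$.
\end{lemma}

\begin{proof}
The space of all invariant forms has dimension $z(I)$, so we must show that transposition has trace $\omega(I)$ on it, in the sense that its $(+1)$- and $(-1)$-eigenspaces differ in dimension by $\omega(I)$. Decompose $I$ into Jordan blocks. Transposition interchanges the two spaces of pairings attached to any two distinct blocks, so only the forms on single blocks matter. A block with non-zero eigenvalue carries no non-zero invariant form. The invariant forms on $k[t]/t^m$ are $(g,h)\mapsto\lambda\bigl(g(-t)h(t)\bigr)$, with $\lambda$ a linear form. The symmetric ones have dimension $\lceil m/2\rceil$, and the alternating ones have dimension $\lfloor m/2\rfloor$.
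\end{proof}

\begin{lemma}\label{lem.rank2}
The following statements hold.
\begin{enumerate}
\item The set of $N\in E^\pm$ with $\ker N\simeq K$ and $V/\ker N\simeq I$ has dimension at most $\frac12\bigl(z(V)-z(K)\mp\epsilon\,\omega(I)\bigr)$.
\item The set of $N\in E^\pm$ with $\rk N\le j$ has dimension at most $\frac12(f(j)+n)$.
\item The set of $N\in E^-$ with $N^2=0$ has dimension at most $z/4+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element $N\in E^\pm$ is determined by its kernel together with the form $(Nx,y)$ on $V/\ker N$. This form is non-degenerate, invariant, and of sign $\mp\epsilon$. So (1) follows by adding the bounds of Lemmas \ref{lem.hall} and \ref{lem.forms}, and (2) follows from (1) and Lemma \ref{lem.f}.

For (3) we use the following estimate of Lusztig \cite[Prop.~1.2(b)]{Lu}. Let $P$ be a parabolic subgroup of $G$ with Levi quotient $L$, and let $g\in G$, $l\in L$. Consider the set of $xP\in G/P$ such that $x^{-1}gx$ lies in $P$ and has image in $L$ conjugate to $l$. Then this set has dimension at most $\frac12(\dim Z_G(g)-\dim Z_L(l))$.

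We take $g:=(1+\theta M)(1-\theta M)^{-1}$, with $\theta\in k^\times$ chosen so that $1\pm\theta M$ are invertible. Then $g\in G$ and $k[g]=k[M]$. By Lemma \ref{lem.forms}, applied to $V$,
\[
\dim Z_G(g)\le\dim E^-\le(z+n)/2 .
\]
If $N\in E^-$ and $N^2=0$, then $I:=\im N$ is an isotropic submodule, since $\ker N=I^\perp$. The isotropic subspaces of $V$ form finitely many $G$-orbits. The stabilizer of $I$ is parabolic, and $GL(I)$ is a direct factor of its Levi quotient. Only finitely many classes of elements $l$ arise from $g$, and $\dim Z_L(l)\ge z(I)$. So the possible $I$ in a given isomorphism class vary in dimension at most $(z+n)/4-z(I)/2$. For given $I$, the element $N$ is determined by an invariant form of sign $\epsilon$ on $V/I^\perp\simeq I$, and so varies in dimension at most $(z(I)+n)/2$. Adding these two bounds proves (3).
\end{proof}

\begin{proposition}\label{prop.classical}
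Let $\J$ be a Jordan class in $\g$, with partition $d$.
\begin{enumerate}
\item If $d$ is balanced, then $\dim X(\g)\cap\J\le\gamma n^2/2+2n+2$, with $\gamma$ as in Proposition \ref{prop.key}.
\item If $d$ is unbalanced, then the elements of $\J$ have rank $r$, and
\[
\dim X(\g)\cap\J\le\tfrac12r(2n-3r+\epsilon).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop.lang} it is enough to prove the same bounds for $E^-\cap\J$, where $M\in\J$.

For (1) we use \eqref{eq.ranks}. By Lemmas \ref{lem.cone} and \ref{lem.rank2}(2), for fixed $\alpha$ the set of $N\in E^-$ with $\rk(N-\alpha)\le r$ has dimension at most $(A+n)/2$. By Lemma \ref{lem.cone} again, for fixed $\alpha,\beta$ the set of $N\in E^-$ with $\rk\,(N-\alpha)(N-\beta)\le c$ has dimension at most that of $\{N\in E^-:\rk N^2\le c\}$. Squaring maps $E^-$ to $E^+$, and its fibers have dimension at most $z/4+n$ by Lemmas \ref{lem.cone} and \ref{lem.rank2}(3). So the last set has dimension at most
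\[
\tfrac12(f(c)+n)+z/4+n=\tfrac12(B+3n).
\]
Now let $\alpha,\beta$ vary and apply Proposition \ref{prop.key}(2).

For (2) note that the eigenvalues $\alpha$ and $-\alpha$ of an element of $\g$ have the same columns. Since $a>n/2$, we have $\alpha_N=0$ for all $N\in\J$, so these elements have rank $r$. Let $N\in E^-\cap\J$, put $K:=\ker N$ and $I:=V/K$, and let $s$ be as in Lemma \ref{lem.unb}. Since $tI$ is a quotient of $tV/tK$, the rank of $t$ on $I$ is at most $s$. So $I$ has at least $r-2s$ Jordan blocks of size $1$ and eigenvalue $0$, and $r-2s\le\omega(I)\le r$. For either value of $\epsilon$ this gives $\epsilon\,\omega(I)\le\epsilon r+2s$. By Lemmas \ref{lem.rank2}(1) and \ref{lem.unb}, the set of $N$ with $K$ and $I$ in given isomorphism classes has dimension at most
\[
\tfrac12\bigl(r(2n-3r)-s(s+1)+\epsilon r+2s\bigr)\le\tfrac12r(2n-3r+\epsilon).\qedhere
\]
\end{proof}

\subsection{Computation of $\dim X(\g)$}

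\begin{theorem}\label{thm.classical}
There is an absolute constant $n_0$ such that the following holds for all odd $p$ and all $n\ge n_0$.
\begin{enumerate}
\item For even $n$ we have $\dim X(\mathfrak{sp}_n)=\lfloor n(n+1)/6\rfloor$. If $n\equiv2\pmod6$, then the semisimple elements of $X(\mathfrak{sp}_n)$ form a set of smaller dimension.
\item We have $\dim X(\mathfrak{so}_n)=\lfloor n(n-1)/6\rfloor-1$ if $n\equiv3,4\pmod 6$, and $\dim X(\mathfrak{so}_n)=\lfloor n(n-1)/6\rfloor$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\[
\psi(r):=\tfrac12r(2n-3r+\epsilon)=\frac{n(n+\epsilon)}6-\frac{(2n+\epsilon-6r)^2-1}{24}.
\]
Let $\psi_{\max}$ be the maximum of $\psi(r)$ over all integers $r$ in the symplectic case, and over all even $r$ in the orthogonal case. We claim that $\dim X(\g)=\psi_{\max}$ for large $n$.

Elements of $\mathfrak{so}_n$ have even rank. So by Proposition \ref{prop.classical} the unbalanced Jordan classes contribute dimension at most $\psi_{\max}$. Since $\psi_{\max}=n^2/6+O(n)$ and $\gamma<1/3$, the balanced classes contribute strictly less once $n$ is large.

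For the lower bound choose $r$ at which the maximum is attained. For large $n$ we have $r\le n/2-1$, so $V$ has an isotropic $r$-plane defined over $\F_p$. Thus the variety of $r$-planes $U$ with $(U,\sigma U)=0$ is non-empty. It is locally defined by $r^2$ equations, so its dimension is at least $r(n-2r)$. For such $U$, every $M\in\g$ with image $U$ has kernel $U^\perp$, and so satisfies $M\cdot\sigma M=\sigma M\cdot M=0$. These $M$ correspond to the non-degenerate forms of sign $\epsilon$ on $V/U^\perp$, and so vary in dimension $r(r+\epsilon)/2$. Hence
\[
\dim X(\g)\ge r(n-2r)+\tfrac12r(r+\epsilon)=\psi(r),
\]
which proves the claim.

In the symplectic case the least value of $|2n+1-6r|$ is $1$ or $3$. So the integer $\psi_{\max}$ is $n(n+1)/6$ or $n(n+1)/6-1/3$, which gives the formula in (1). If $n\equiv2\pmod6$, then the maximum is attained only at the odd number $r=(n+1)/3$. Semisimple elements of $\mathfrak{sp}_n$ have even rank, so by the upper bounds above their Jordan classes contribute less than $\psi_{\max}$.

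In the orthogonal case the least value of $|2n-1-6r|$ for even $r$ is $5$ if $n\equiv3,4\pmod6$, and is $1$ or $3$ otherwise. This gives (2).
\end{proof}

\end{document}
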